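\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{myfact}{Fact}
\newtheorem{mydef}{Definition}
\newtheorem{myassump}{Assumption}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}{Corollary}
\newtheorem{myproposition}{Proposition}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\En}{\mathcal{E}}

\title{{\LARGE {\bf Control Effort and Minimal Actuator Placement in Networks with Uncertain Weights}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimal actuator placement when the graph of a linear network is known, but its weights are known only up to sign and up to a factor $\kappa$ in magnitude. First, for every graph and every actuator set, we determine the growth of the worst-case control energy. It is $\kappa^{2\ell+o(1)}$ as $\kappa\to\infty$, where $\ell$ is the zero forcing propagation time of the set. The underlying bounds are explicit and do not depend on the network size $n$. Next, we determine the approximability of placement under an energy bound $\kappa^R$, for constant $R$ and large $\kappa$. The best ratio is $\Theta(R)$ under the Unique Games Conjecture. It is attained by actuating every node, and it cannot be improved by allowing the energy to exceed the bound by any finite amount. Finally, we prove that the fewest actuators that keep the energy finite, that is, the zero forcing number of a graph, cannot be approximated within $(\log n)^{1/2-\delta}$ unless NP has quasi-polynomial time algorithms. This last result does not use the Unique Games Conjecture.
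\end{abstract}

\section{Introduction}\label{sec:intro}

Which nodes of a large network should be actuated, so that it can be steered at a reasonable cost? Two lines of work answer different halves of this question.

The first assumes that the system matrix is known. The fewest actuators for controllability can then be approximated within $O(\log n)$, and no better~\cite{olshevsky}. Tzoumas, Rahimian, Pappas and Jadbabaie~\cite{tzoumas} obtained the same order of approximation, for a range of parameters, under a bound on the log-determinant of the inverse Gramian; see also~\cite{summers}. Trade-offs between energy and the number of actuators appear in~\cite{pasqualetti}, and the hardness of reaching a single state in~\cite{reach}.

The second assumes that only the graph is known, which is the usual situation when actuators are installed. A set of actuators makes the network controllable for all weights if and only if it is a zero forcing set~\cite{mayeda,monshizadeh,trefois}. This criterion says nothing about energy, and finding a smallest such set is NP-hard~\cite{aazami}. The recent survey~\cite{survey} points to the link between energy and graph-theoretic controllability as a direction for further work.

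In this paper, we treat the two halves together: the weights are uncertain, and a bound on the control effort must hold for all of them. We obtain three results.

First, we show that the worst-case energy is governed by one integer, the number of rounds that zero forcing takes from the actuator set (Theorem~\ref{th:law}). The closest work is by Kenter and Lin~\cite{kenter}. They proved that the error in recovering a null vector from a zero forcing set is at most exponential in this number, and that exponential growth occurs on a path. Our upper bound starts from their back-substitution and extends it to continuous-time Gramians. It is also close in spirit to the bounds by the controllability index in~\cite{tsiamis}. The main new point is the converse: \emph{every} actuator set on \emph{every} graph needs exponential energy for some admissible weights, and these can be taken symmetric when the graph is undirected.

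Second, we use this law to determine the approximability of placement under an energy bound (Theorem~\ref{th:tight}). In contrast to the setting of~\cite{tzoumas}, no efficient algorithm improves on actuating all nodes by more than a constant factor in its guarantee. The lower bound builds on the hardness of feedback vertex set~\cite{svensson,glfvs}. It assumes the Unique Games Conjecture, a proof of which has recently been announced~\cite{openai}.

Third, we prove a lower bound that grows with $n$ when the energy only has to be finite (Theorem~\ref{th:zf}). This is a statement about the classical zero forcing number of undirected graphs~\cite{aim}, for which we know of no previous lower bound on the ratio that grows with $n$. The reduction arranges many copies of a hard instance as in a product code, and joins them by erasure codes that pass the unused equations of one copy on to others. We do not close the gap to the known algorithm, whose ratio is the pathwidth plus one~\cite{cameron}.

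Section~\ref{sec:form} sets up the model and the two placement problems. Section~\ref{sec:bounded} proves the energy law and treats the first problem, and Section~\ref{sec:finite} treats the second. Section~\ref{sec:conc} concludes. The Appendix constructs the erasure code.

\section{Problem Formulation}\label{sec:form}

\paragraph*{Notation}
We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean and the spectral norm. For a vector $z$ and a set $S$, the vector $z_S$ agrees with $z$ on $S$ and is zero elsewhere.

\subsection{Actuator Placement Model}

Let $G$ be a directed graph on $\mathcal V=[n]$, without loops and with at least one arc. An undirected edge counts as two opposite arcs. Let $N[u]$ consist of $u$ and its out-neighbors. Let $a\ge2$ be one more than the largest in-degree or out-degree. An \emph{actuator set} $\Delta\subseteq\mathcal V$ defines the system
\[
\dot x(t)=Ax(t)+Bu(t),\qquad 0\le t\le 1,
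\]
where $B$ is the diagonal zero-one matrix with support $\Delta$.

\begin{myassump}\label{as:class}
For a given $\kappa\ge1$, we have $A=\tilde A/a$, where
\begin{itemize}
\item $1/\kappa\le|\tilde A_{vu}|\le1$ if $u\to v$ is an arc;
\item $\tilde A_{vu}=0$ for all other $v\ne u$;
\item $|\tilde A_{uu}|\le1$ for all $u$.
\end{itemize}
If $G$ is undirected, $A$ is also symmetric. We call such matrices \emph{admissible}.
\end{myassump}

The factor $1/a$ fixes the time scale: all absolute row and column sums are at most one, so $\|A\|\le1$. The actuators are chosen before $A$ is known, while the input may depend on $A$.

\subsection{Controllability and Worst-Case Energy}

The least input energy that steers the origin to $x_1$ is $x_1^TW_\Delta(A)^{-1}x_1$, where
\[
W_\Delta(A)=\int_0^1e^{At}BB^Te^{A^Tt}\,dt .
\]
The worst case over unit targets and admissible matrices is
\[
\En(\Delta)=\sup_A\frac1{\lambda_{\min}(W_\Delta(A))}\in(0,\infty].
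\]
The admissible matrices form a compact set. Hence $\En(\Delta)=\infty$ exactly when some admissible system is uncontrollable.

\subsection{Actuator Placement Problems}

We first consider
\begin{equation}\tag{I}\label{pr:one}
\underset{\Delta\subseteq\mathcal V}{\text{minimize}}\ \ |\Delta|\quad\text{subject to}\quad \En(\Delta)\le E .
\end{equation}
Since $W_{\mathcal V}(A)\succeq e^{-2}I$, it is feasible whenever $E\ge e^2$. We next consider its limit as $E$ grows,
\begin{equation}\tag{II}\label{pr:two}
\underset{\Delta\subseteq\mathcal V}{\text{minimize}}\ \ |\Delta|\quad\text{subject to}\quad \En(\Delta)<\infty .
\end{equation}

The metric $\log\det W_\Delta(A)^{-1}$ of~\cite{tzoumas} is at most $n\ln\En(\Delta)$, and its supremum is infinite when $\En(\Delta)$ is. Our hardness results separate finite from infinite effort, so they apply to that metric as well.

\subsection{Zero Forcing}

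\begin{mydef}[Zero Forcing and Propagation Time~\cite{aim,hogben}]
Color $\Delta$ blue and all other nodes white. In each round, every blue node with exactly one white out-neighbor \emph{forces} that neighbor to become blue. Let $t(v)\in\{0,1,\dots,\infty\}$ be the round in which $v$ becomes blue, and let $\pt(\Delta)=\max_vt(v)$. The set $\Delta$ is a \emph{zero forcing set} if $\pt(\Delta)<\infty$. The least size of such a set is the \emph{zero forcing number} $Z(G)$.
\end{mydef}

The final coloring is the same if the forces are performed one at a time. Each node forces at most once, so a zero forcing set splits $\mathcal V$ into $|\Delta|$ chains of forces. Therefore,
\begin{equation}\label{eq:chains}
n\le|\Delta|\,(\pt(\Delta)+1).
\end{equation}

A nonempty set $F$ is a \emph{fort} if no node outside $F$ has exactly one out-neighbor in $F$~\cite{fast}. No node of an all-white fort can be forced. Thus, every zero forcing set meets every fort.

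\section{Minimal Actuator Sets with Bounded Worst-Case Effort}\label{sec:bounded}

We bound $\En(\Delta)$ from both sides by the propagation time, and then apply the bounds to Problem~\eqref{pr:one}.

\subsection{Control Effort and Propagation Time}

\begin{myproposition}[Upper Bound]\label{prop:upper}
Let $\ell\ge\pt(\Delta)$ be an integer, and let $L=\lceil8(\ell+1)\ln(3\kappa a)\rceil$. Then $\En(\Delta)\le4L^2(3\kappa aL^2)^{2\ell}$.
\end{myproposition}

\begin{proof}
Fix an admissible $A$ and a unit vector $z$. Let $y(t)=Be^{A^Tt}z$, so that $z^TW_\Delta(A)z=\|y\|_{L^2}^2$ on $[0,1]$. We recover $z$ from the derivatives of $y$ at zero, and then bound these derivatives by $\|y\|_{L^2}$.

Let $\Delta_i$ be the blue set after round $i$, and let $\xi$ be any vector. If $u$ forces $v$ in round $i+1$, then
\[
A_{vu}\xi_v=(A^T\xi)_u-(A^T\xi_{\Delta_i})_u .
\]
Distinct nodes $v$ have distinct forcers $u\in\Delta_i$. Since $|A_{vu}|\ge1/(\kappa a)$ and $\|A\|\le1$,
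\[
\|\xi_{\Delta_{i+1}}\|\le3\kappa a\max\{\|\xi_{\Delta_i}\|,\|(A^T\xi)_{\Delta_i}\|\}.
\]
Applying this to the vectors $\xi=(A^T)^jz$, for $i=\ell-1,\dots,0$, gives
\begin{equation}\label{eq:static}
1\le(3\kappa a)^\ell\max_{0\le j\le\ell}\|y^{(j)}(0)\|.
\end{equation}

Let $p$ be the Taylor polynomial of $y$ at zero of degree $L-1\ge\ell$. Then $\|y(t)-p(t)\|\le2/L!$ on $[0,1]$. Expand $p$ in the orthonormal basis $\sqrt{2i+1}\,P_i$, $i<L$, of shifted Legendre polynomials. For $j\le i<L$,
\[
|P_i^{(j)}(0)|=\frac{(i+j)!}{j!\,(i-j)!}\le L^{2j}.
\]
By the Cauchy--Schwarz inequality, $\|p^{(j)}(0)\|\le L^{2j+1}\|p\|_{L^2}$. Hence, with $K=(3\kappa a)^\ell L^{2\ell+1}$, inequality~\eqref{eq:static} yields
\[
1\le K\big(\|y\|_{L^2}+2/L!\big).
\]
Finally,
\[
\ln L!\ge\tfrac12L\ln L\ge4(\ell+1)\ln(3\kappa a)\ln L\ge\ln(4K).
\]
Thus $\|y\|_{L^2}\ge1/(2K)$, and $\En(\Delta)\le4K^2$.
\end{proof}

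For the converse, we construct weights with an exact null vector that grows geometrically with the forcing time. We truncate the forcing times around one node, which keeps $n$ out of the bound.

\begin{myproposition}[Lower Bound]\label{prop:lower}
Let $\kappa\ge6a^2$, and let $\ell$ be an integer with $0\le\ell\le\pt(\Delta)$. Then $\En(\Delta)\ge\frac12\big(\kappa/(3a^2)\big)^{2\ell}$.
\end{myproposition}

\begin{proof}
Let $\lambda=\kappa/(3a)\ge2a$, and pick a node $v^\star$ with $t(v^\star)\ge\ell$. Let $\Gamma$ be the graph in which two nodes are adjacent if they lie in a common set $N[u]$. Its degree is at most $a^2$. On the component of $v^\star$ in $\Gamma$, define
\[
s(v)=\min\{t(v),\ \ell-\operatorname{dist}_\Gamma(v,v^\star)\},\qquad z_v=\lambda^{s(v)} .
\]
Set $z_v=0$ elsewhere. Then $\|z\|\ge\lambda^\ell$, while
\[
\|z_\Delta\|^2\le\sum_{j\ge0}a^{2j}\lambda^{2\min\{0,\ell-j\}}\le2a^{2\ell}.
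\]
It suffices to find an admissible $A$ with $A^Tz=0$, since then $z^TW_\Delta(A)z=\|z_\Delta\|^2$. We must therefore satisfy, for every $u$,
\begin{equation}\label{eq:row}
\sum_{v\in N[u]}\tilde A_{vu}z_v=0 .
\end{equation}
This is automatic for $u$ outside the component of $v^\star$.

For $u$ in the component, let $m_u=\max_{N[u]}s$. Call $u$ \emph{high} if $s(u)\ge m_u-1$, and \emph{low} otherwise. We claim that a low node $u$ has distinct out-neighbors $v_u,w_u$ with
\[
s(v_u)=m_u,\qquad s(w_u)\ge m_u-1 .
\]
Let $t_u=\max_{N[u]}t$. The truncating term in $s$ varies by at most one on $N[u]$. So every $w\in N[u]$ with $t(w)\ge t_u-1$ has $s(w)\ge m_u-1$, where $\infty-1=\infty$. As $u$ is low, $t_u$ is attained at an out-neighbor $v$, and not at $u$. Some other element of $N[u]$ also has $t\ge t_u-1$, since otherwise $u$ would force $v$ before round $t_u$. That element is not $u$, and the claim follows.

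Start with weight $2/\kappa$ on every arc and a zero diagonal. Process the nodes of the component in order of increasing $s$. For a high node $u$, choose $\tilde A_{uu}$ so that~\eqref{eq:row} holds. For a low node $u$, choose $\tilde A_{w_uu}$ so that~\eqref{eq:row} holds. If $G$ is undirected, change the symmetric entry as well.

Since $s(w_u)>s(u)$, a change affects only equations that are processed later. Moreover, when $u$ is processed, its equation has been altered only in terms with $s(v)<s(u)$. It remains to check that the chosen entries are admissible. By induction, each altered term has magnitude at most $z_u/\lambda$.

Suppose that $u$ is high. Each unaltered off-diagonal term is at most $2\lambda z_u/\kappa=2z_u/(3a)$, and each altered term has magnitude at most $z_u/(2a)$. Hence $|\tilde A_{uu}|\le1$.

Suppose that $u$ is low, and let $\zeta=\lambda^{m_u}$. The altered terms total at most $a\zeta/\lambda^3\le\zeta/\kappa$ in magnitude. The unaltered off-diagonal terms are positive and at most $2\zeta/\kappa$ each, with equality for $v_u$. So the terms other than that of $w_u$ have a sum between $\zeta/\kappa$ and $3a\zeta/\kappa=\zeta/\lambda$. Since $\zeta/\lambda\le z_{w_u}\le\zeta$, we obtain $1/\kappa\le|\tilde A_{w_uu}|\le1$.
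\end{proof}

The two propositions give our first main result.

\begin{mytheorem}[Worst-Case Control Effort]\label{th:law}
Let $G$ be directed or undirected, and let $\kappa\ge6a^2$. If $\pt(\Delta)=\infty$, then $\En(\Delta)=\infty$. Otherwise, with $\ell=\pt(\Delta)$ and $L$ as in Proposition~\ref{prop:upper},
\[
\frac12\Big(\frac{\kappa}{3a^2}\Big)^{2\ell}\le\En(\Delta)\le4L^2\,(3\kappa aL^2)^{2\ell}.
\]
In particular,
\[
\lim_{\kappa\to\infty}\frac{\ln\En(\Delta)}{\ln\kappa}=2\pt(\Delta).
\]
\end{mytheorem}

Thus, the exponent of a supremum over a non-convex set of matrices is found by running the coloring process once. The upper bound holds for every subclass of the admissible matrices, such as those with positive weights. The lower bound uses the uncertainty in the signs.

The theorem also shows how the topology affects the effort.

\begin{mycorollary}[Effect of the Topology]
Fix $a$ and $\kappa\ge6a^2$, and let $\rho=|\Delta|/n\le1/2$.
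\begin{enumerate}
\item On every graph, $\ln(2\En(\Delta))=\Omega(1/\rho)$.
\item On sufficiently large grids of fixed dimension, some set of density at most $\rho$ has $\ln\En=O(\rho^{-1}\ln\rho^{-1})$.
\item Suppose that $G$ is undirected, and that every set of $\lfloor n/2\rfloor$ nodes has at least $cn$ members with a neighbor outside it. Then $\En(\Delta)=\infty$ whenever $\rho<c$.
\end{enumerate}
\end{mycorollary}

\begin{proof}
The first claim follows from~\eqref{eq:chains} and Proposition~\ref{prop:lower}. For the second, actuate the slices whose first coordinate is $1$ or $2$ modulo $\ell+2$, with $\ell=\lceil3/\rho\rceil$. Then $\pt\le\ell$, and Proposition~\ref{prop:upper} applies.

For the third, suppose that $\Delta$ is a zero forcing set. Perform forces one at a time until $\lfloor n/2\rfloor$ nodes are blue. Exactly $|\Delta|$ blue nodes have not yet forced, and only these can have white neighbors. Hence $|\Delta|\ge cn$.
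\end{proof}

\subsection{Approximability of Problem~\eqref{pr:one}}

We use the following result of Guruswami and Lee, which strengthens one of Svensson~\cite{svensson}.

\begin{myfact}[\cite{glfvs}]\label{fact:fvs}
Assume the Unique Games Conjecture. Fix an integer $k\ge3$ and $0<\epsilon<1/(k+1)$. Given a directed graph $H$ with $N$ vertices, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item Yes: the vertices split into $V_0,V_1,\dots,V_k$, with $|V_i|\ge(1-\epsilon)N/k$ for $i\ge1$. Every arc not incident to $V_0$ goes from some $V_i$ to $V_{i+1}$, where $V_{k+1}=V_1$.
\item No: every set of at least $\epsilon N$ vertices contains a directed cycle.
\end{itemize}
\end{myfact}

\begin{mytheorem}[Approximability of Problem~\eqref{pr:one}]\label{th:tight}
Write $E=\kappa^R$.
\begin{enumerate}
\item If $\kappa\ge9a^4$ and $E\ge e^2$, then $\Delta=\mathcal V$ is feasible, and its size is at most $R+2$ times the optimum.
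\item Assume the Unique Games Conjecture, and fix $R\ge108$. Given an undirected graph with $\kappa=n^5$ and an integer $r$, it is NP-hard to distinguish the following cases. Either some set of at most $r$ actuators has $\En\le E$, or every set of fewer than $Rr/500$ actuators has $\En=\infty$.
\end{enumerate}
\end{mytheorem}

\begin{proof}
If $\kappa\ge9a^4$, Proposition~\ref{prop:lower} gives $\En(\Delta)\ge\kappa^{\pt(\Delta)}/2$. So every feasible set has $\pt(\Delta)\le R+1$, and the first claim follows from~\eqref{eq:chains}.

For the second claim, apply Fact~\ref{fact:fvs} with $k=\lfloor R/36\rfloor$ and $\epsilon=1/(2k)$. For each vertex $v$ of $H$, the graph $G$ contains a path with $4k$ nodes,
\[
p_{v,1},b_{v,1},b'_{v,1},q_{v,1},\ \dots,\ p_{v,k},b_{v,k},b'_{v,k},q_{v,k}.
\]
For each arc $u\to v$ of $H$ and each $j\in[k]$, join $p_{v,j}$ to $b_{u,j}$ and $b'_{u,j}$, and join $q_{u,j}$ to $b_{v,j}$ and $b'_{v,j}$. Let $r=7N$.

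In the Yes case, $|V_0\cup V_k|\le3N/(2k)$. Actuate the entire paths of these vertices, and the first node of every other path. This uses at most $r$ actuators.

For $v\in V_i$ with $1\le i<k$, put $\theta=3i+9j$. We claim that $p_{v,j}$, $b_{v,j}$, $b'_{v,j}$ and $q_{v,j}$ are blue by rounds $\theta-4$, $\theta$, $\theta+1$ and $\theta+2$, respectively. We argue by induction on the round, each node being forced by its predecessor on the path. Apart from vertices whose paths are already blue, $v$ has in-neighbors $u\in V_{i-1}$ and out-neighbors $w\in V_{i+1}$ only.
\begin{itemize}
\item The node $p_{v,j}$ waits for $b_{u,j}$ and $b'_{u,j}$, which are blue by round $\theta-2$.
\item The nodes $b_{v,j}$ and $b'_{v,j}$ wait for $p_{w,j}$ and $q_{u,j}$, which are blue by round $\theta-1$.
\item The node $q_{v,j}$ waits for $b_{w,j}$ and $b'_{w,j}$, which are blue by round $\theta+4$. So $p_{v,j+1}$ is blue by round $\theta+5$, as required.
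\end{itemize}
Thus $\pt\le12k$. With $\ell=12k$, $a\le n$ and $L=O(k\ln n)$, Proposition~\ref{prop:upper} gives $\En\le\kappa^{3\ell}\le E$ for large $n$.

In the No case, fix $j$, and suppose that at most $(1-\epsilon)N$ of the pairs $\{b_{v,j},b'_{v,j}\}$ contain an actuator. The vertices $v$ of the remaining pairs contain a directed cycle. Let $F$ be the union of the pairs on that cycle.

The neighbors of $p_{v,j}$ in $F$ come in whole pairs, together with $b_{v,j}$ if $v$ is on the cycle. In that case the pair of its predecessor on the cycle is among them. The same holds for $q_{v,j}$, with $b'_{v,j}$ and the successor. No other node outside $F$ has a neighbor in $F$. So $F$ is a fort without actuators.

Summing over $j$ gives
\[
Z(G)\ge k(1-\epsilon)N\ge kr/9\ge Rr/500 .
\]
By Theorem~\ref{th:law}, every smaller set has $\En=\infty$.
\end{proof}

\section{Minimal Actuator Sets with Finite Worst-Case Effort}\label{sec:finite}

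For $\kappa\ge6a^2$, Theorem~\ref{th:law} shows that the optimum of Problem~\eqref{pr:two} is $Z(G)$. We prove that it is hard to approximate within a growing factor. We first pass to an auxiliary problem on systems of equations, and then prove that this problem is hard.

\subsection{An Auxiliary Problem}

\begin{mydef}[Peeling]
A \emph{system} $P$ consists of a set of variables and a list of subsets of it, called \emph{equations}. Some variables, the \emph{seeds}, are known initially. Whenever an equation contains exactly one unknown variable, that variable becomes known. We denote by $\sigma(P)$ the least number of seeds that make all variables known. The system is \emph{square} if it has as many equations as variables.
\end{mydef}

Suppose that $P$ is square of size $m$, and view it as a zero-one matrix. Then $m-\sigma(P)$ is the largest order of a submatrix that can be permuted to triangular form with a nonzero diagonal. Hence $\sigma(P^T)=\sigma(P)$.

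\begin{myproposition}\label{prop:layers}
From a square system $P$ of size $m$, one can construct in polynomial time an undirected graph $G$ with $m(2m+2)$ nodes such that
\[
m(\sigma(P)-1)\le Z(G)\le m+(2m+1)\sigma(P).
\]
\end{myproposition}

\begin{proof}
Take cliques $\mathcal L_0,\dots,\mathcal L_{2m+1}$, each a copy of $[m]$. Join node $e$ of $\mathcal L_{j-1}$ to node $x$ of $\mathcal L_j$ if equation $e$ contains variable $x$.

Once $\mathcal L_0,\dots,\mathcal L_{j-1}$ are blue, the nodes of $\mathcal L_{j-1}$ can carry out peeling in $\mathcal L_j$. So $\mathcal L_0$, together with $\sigma(P)$ nodes of each later layer, is a zero forcing set.

Conversely, run the forces of a zero forcing set one at a time. Let $s_j$ be the step at which $\mathcal L_j$ becomes entirely blue. A node of $\mathcal L_j$ can force outside its layer only after step $s_j$. Hence, if $s_{j'}\ge s_j$ for adjacent layers $j$ and $j'$, then $\mathcal L_{j'}$ forces nothing in $\mathcal L_j$.

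Pairing the $2m$ interior layers consecutively, we find $m$ layers that receive forces from at most one adjacent layer. These forces are peeling steps for $P$, or for $P^T$. At most one force occurs inside a layer, because it must color the last white node there. Each of these $m$ layers therefore contains at least $\sigma(P)-1$ initially blue nodes.
\end{proof}

Squareness is the obstacle to a reduction. A choice among three ways of deriving a variable needs three equations, and two of them are left over. In a square system, every leftover equation costs a seed. We overcome this by using the leftover equations of one part of the system to supply other parts. The next proposition, proved in the Appendix, provides the connections.

\begin{myproposition}[Erasure Code]\label{prop:code}
Let $h$ be a positive multiple of $3$. Let $I\subseteq[h]$ contain each index independently with probability $2/3$. There are equations $S_1,\dots,S_h$ on $2h/3$ variables such that
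\[
\mathbb E_I\,\sigma\big((S_i)_{i\in I}\big)\le9\sqrt h\,\ln h .
\]
They can be found in time $2^{O(h^2)}$.
\end{myproposition}

\subsection{Computational Complexity of Problem~\eqref{pr:two}}

We reduce from vertex cover in hypergraphs. The following fact is due to Dinur, Guruswami, Khot and Regev~\cite{dgkr}, with the degree bound verified in~\cite[Sec.~2]{gltrans}.

\begin{myfact}\label{fact:hvc}
For every $\epsilon>0$ there is a $d_0$ with the following property. Given a $3$-uniform hypergraph with $N$ vertices and degree at most $d_0$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item Yes: some vertex cover has size at most $(1+\epsilon)N/2$.
\item No: every vertex cover has size at least $(1-\epsilon)N$.
\end{itemize}
\end{myfact}

\begin{mytheorem}[Approximability of Problem~\eqref{pr:two}]\label{th:zf}
Fix $\delta>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}n})$, no polynomial-time algorithm approximates the zero forcing number of undirected graphs within a factor $(\ln n)^{1/2-\delta}$. The same holds for the optimum of Problem~\eqref{pr:two}, with $\kappa=6a^2$.
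\end{mytheorem}

\begin{proof}
Take a hypergraph from Fact~\ref{fact:hvc}, with vertex set $U$ and a small $\epsilon$. We may assume that $N$ is large. Set
\begin{align*}
K&=(1+\epsilon)N/2, & M&=\lceil(1-\epsilon)N\rceil,\\
D&=\lceil\epsilon^{-1}\log_2\ln N\rceil, & h&=3\cdot4^DD^6 .
\end{align*}
We construct a circuit, turn it into a gadget of equations, and connect many gadgets into a square system.

\emph{The circuit.} We compose the instance with itself $D$ times, in the spirit of the self-improvement of monotone satisfiability problems~\cite{abmp}. For each word $w\in U^j$, $0\le j\le D$, we create a block $\mathcal B_w$ of nodes.

If $j=D$, the block is a single \emph{input}. If $j<D$, it consists of the \emph{gates} $(w,e,c)$, where $e$ is a hyperedge and $c\in[M^{D-1-j}]$. The total number $Q$ of gates is at most $Dd_0N^D$.

A \emph{rule} derives its \emph{head} once all nodes of its \emph{body} are available. The gate $(w,e,c)$ is the head of three rules, one for each $v\in e$, with body $\mathcal B_{wv}$. Each input is the head of one rule, with body $\mathcal B_\emptyset$. Let $\Pi$ be the set of the $3Q$ gate rules.

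\emph{The gadget.} For each node $y$ of the circuit, create two \emph{private} variables $y,y'$ and the equation $\{y,y'\}$. For each rule, create an equation that contains the unprimed variable of its head and both variables of every node in its body. The equation of a gate rule contains one further variable, its \emph{mask}. A gadget has $2Q$ more equations than private variables.

\emph{The system.} Create a gadget for each axis-parallel line of $\Pi^h$, that is, for each $i\in[h]$ and each choice of the coordinates other than the $i$-th. There are $g=h(3Q)^{h-1}$ gadgets.

Create a \emph{junction} for each point $\pi\in\Pi^h$. It has $2h/3$ private variables, masks $\mu_{\pi,1},\dots,\mu_{\pi,h}$, and the equations $S_i\cup\{\mu_{\pi,i}\}$, with $S_i$ from Proposition~\ref{prop:code}. The variable $\mu_{\pi,i}$ is also the mask of rule $\pi_i$ in the gadget of the line through $\pi$ in direction $i$.

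There are $3Qg/h$ junctions. Counting the masks with the junctions, each has $2h/3$ more variables than equations. The total of $2Qg$ cancels the excess of the gadgets, so the resulting system $P$ is square.

\emph{The No case.} We show that $\sigma(P)\ge gM^D$. Let $S$ be a set of circuit nodes, and let $\bar S$ be its closure under the gate rules. We claim that if $\mathcal B_w\subseteq\bar S$ and $w\in U^j$, then $S$ has at least $M^{D-j}$ nodes in the blocks of words that begin with $w$.

This is clear for $j=D$. For $j<D$, let $C=\{v:\mathcal B_{wv}\subseteq\bar S\}$, and suppose that $C$ misses $q$ hyperedges. Then $|C|+q\ge M$, since adding one vertex from each missed hyperedge gives a cover. For each missed $e$, all $M^{D-1-j}$ gates $(w,e,c)$ belong to $S$. By induction, each $v\in C$ accounts for $M^{D-1-j}$ further nodes. The claim follows.

Now suppose that a gadget has fewer than $M^D$ seeds among its private variables. Let $S$ consist of the nodes with a seeded variable. By the claim, $\mathcal B_\emptyset\not\subseteq\bar S$. So $\bar S$ is closed under the input rules as well, and its complement is nonempty.

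Let $F$ consist of both variables of each node outside $\bar S$. If the body of a rule is not contained in $\bar S$, its equation has at least two variables in $F$. Otherwise its head lies in $\bar S$, and the equation has none. An equation $\{y,y'\}$ has zero or two, and equations outside the gadget have none. Hence no variable of $F$ ever becomes known. Every gadget therefore needs $M^D$ seeds of its own.

\emph{The Yes case.} We show that $\sigma(P)\le2gK^D$. Let $C$ be a cover with $|C|\le K$, and pick $v(e)\in C\cap e$ for each hyperedge $e$. Call the rule of gate $(w,e,c)$ with body $\mathcal B_{wv(e)}$ \emph{chosen}. Exactly one third of $\Pi$ is chosen.

Suppose that the masks of the chosen rules of a gadget are known, and seed the inputs indexed by $C^D$. The chosen rules derive $\mathcal B_w$ for all $w\in C^j$, for $j=D-1,\dots,0$ in turn. In particular, they derive $\mathcal B_\emptyset$. The input rules then give all inputs, and the chosen rules give all gates. Finally, the equations of the other gate rules give their masks. So the gadget is completed with at most $K^D$ seeds.

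For a junction $\pi$, let $I(\pi)=\{i:\pi_i\text{ is not chosen}\}$, and suppose that the masks with $i\in I(\pi)$ are known. Then $\sigma((S_i)_{i\in I(\pi)})$ seeds give all its private variables, and its other equations give its other masks.

It remains to order these steps. Let $\omega=-1$ on chosen rules and $\omega=+1$ on the others. Give the junction $\pi$ the level $\sum_j\omega(\pi_j)$. Give the gadget through $\pi$ in direction $i$ the level $\sum_{j\ne i}\omega(\pi_j)$.

If $\pi_i$ is chosen, the junction is one level below the gadget, and it supplies $\mu_{\pi,i}$. Otherwise, the gadget is one level below the junction, and it supplies $\mu_{\pi,i}$. Thus, when we proceed by increasing level, every mask is known by the time it is needed.

For a uniformly random junction, $I(\pi)$ has the distribution in Proposition~\ref{prop:code}. Therefore,
\[
\sigma(P)\le g\Big(K^D+\frac{27\,Q\ln h}{\sqrt h}\Big).
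\]
Since $\sqrt h\ge2^DD^3$ and $\ln h\le9D$, the second term in parentheses is at most $243\,d_0(N/2)^D/D$. For large $N$, this is at most $K^D$.

\emph{The gap.} Apply Proposition~\ref{prop:layers} to $P$, whose size we denote by $m$. In the Yes case, $Z(G)\le8mgK^D$. In the No case, $Z(G)\ge mgM^D/2$. The ratio of these bounds is at least
\[
\frac1{16}\Big(\frac{2(1-\epsilon)}{1+\epsilon}\Big)^D .
\]
Since $\ln N\le2^{\epsilon D}$, the number $n$ of nodes of $G$ satisfies
\[
\ln n=O(hD\ln N)\le2^{(2+2\epsilon)D}
\]
for large $N$. So the ratio exceeds $(\ln n)^{1/2-\delta}$ when $\epsilon$ is small enough. Finally, $h$ is polylogarithmic in $N$, so the reduction is deterministic and takes time $2^{\operatorname{polylog}N}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We studied actuator placement with a guarantee on the control effort that holds for all admissible weights. The worst-case energy is exponential in the zero forcing propagation time, with an exact exponent and with bounds that do not depend on the network size. Under the bound $\kappa^R$, for constant $R$ and large $\kappa$, the best approximation ratio is $\Theta(R)$, assuming the Unique Games Conjecture. Without a bound on the energy, the ratio is at least $(\log n)^{1/2-\delta}$, unless NP has quasi-polynomial time algorithms.

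Two questions are not settled here. The first is the exact approximability of Problem~\eqref{pr:two}, and in particular whether a polylogarithmic ratio is achievable. The second is whether the worst-case effort has a similar description when the signs of the weights are known, or when $\kappa$ is close to one. Proposition~\ref{prop:lower} does not cover these cases.

\appendix[Proof of Proposition~\ref{prop:code}]

We use Luby's ideal soliton distribution~\cite{luby}, analyzed in a Poisson model as in~\cite{maneva}. Seeding a variable when peeling stalls is known in coding theory as inactivation~\cite{lazaro}.

Let $k=2h/3$. Draw $S_1,\dots,S_h\subseteq[k]$ independently. Each has size $1$ with probability $1/k$, has size $i$ with probability $1/(i(i-1))$ for $2\le i\le k$, and is uniform given its size.

Adding or removing one equation changes $\sigma$ by at most one. So we may replace the number $|I|$ of equations by an independent Poisson number with mean $k$. This changes the expectation by at most $\sqrt{2h/9+k}\le\sqrt h$. In the new model, the multiplicities of the different subsets of $[k]$ are independent Poisson variables.

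We process the variables one at a time. At step $j=0,\dots,k-1$, the variables $x_1,\dots,x_j$ have been processed. An equation is \emph{released} at step $j$ if it has exactly one unprocessed variable, its \emph{target}, and, when $j\ge1$, it contains $x_j$. The \emph{ripple} is the set of unprocessed targets of released equations. We take $x_{j+1}$ from the ripple if the ripple is nonempty. Otherwise we seed an arbitrary unprocessed variable.

No subset is eligible for release at two different steps. Hence, given the past, the number $Y_j$ of releases at step $j$ is Poisson, and their targets are independent and uniform among the $k-j$ unprocessed variables. The mean of $Y_0$ is one. For $j\ge1$, we use
\[
\frac{k}{i(i-1)\binom ki}=\int_0^1y^{i-2}(1-y)^{k-i}\,dy .
\]
The mean of $Y_j$ is then
\begin{align*}
&(k-j)\sum_{i=2}^{j+1}\binom{j-1}{i-2}\int_0^1y^{i-2}(1-y)^{k-i}\,dy\\
&\qquad=(k-j)\int_0^1(1-y)^{k-j-1}\,dy=1 .
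\end{align*}
So the $Y_j$ are independent Poisson variables with mean one.

Let $r_j$ be the size of the ripple after the releases of step $j$, with $r_{-1}=0$. Then $r_j\le\max\{r_{j-1}-1,0\}+Y_j$, and therefore
\[
r_j\le1+\max_{0\le i\le j}\sum_{l=i}^j(Y_l-1).
\]
Doob's inequality gives $\mathbb E\,r_j\le1+2\sqrt k\le3\sqrt k$.

Treat the releases of each step in sequence, and call a release \emph{wasted} if its target is already in the ripple. The expected number wasted at step $j$ is at most
\[
\frac{\mathbb E\,r_{j-1}+\mathbb E\binom{Y_j}2}{k-j}\le\frac{4\sqrt k}{k-j}.
\]
Each variable is either seeded or is the target of exactly one release that is not wasted. So the number of seeds equals $k-\sum_jY_j$ plus the number of wasted releases. Its expectation is at most $4\sqrt k\,(1+\ln k)$.

Altogether, the expectation over the equations and $I$ is at most
\[
\sqrt h+4\sqrt h\,(1+\ln h)\le9\sqrt h\,\ln h .
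\]
Some choice of $S_1,\dots,S_h$ meets this bound, and exhaustive search finds one in time $2^{O(h^2)}$. \hfill$\square$

\end{document}
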